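# Quantum Resonances of Double Kicked Systems at Irrational Quasimomentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum resonance, the quadratic growth of the energy, has been associated in double kicked rotors with the simultaneous rationality of the kick delay $\eta$, the scaled Planck constant $\hbar_{\rm S}$, and the scaled quasimomentum $\beta$. Ladders of localized levels have been expected for irrational $\beta$. We determine how far this picture holds for rational $\eta$ and $\hbar_{\rm S}$, analytic potentials, and arbitrary kick strengths. The rationality of $\beta$ is *not* necessary. For every irrational $\beta$ there is a rotor with sinusoidal potentials whose spectrum is purely absolutely continuous and whose energy grows quadratically from every initial state. Exact accelerator modes are also given in closed form. For any fixed rotor, however, only *countably many* values of $\beta$ are resonant. At all other irrational values the spectrum is purely singular and concentrates asymptotically on staggered ladders.

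## I. INTRODUCTION

In quantum resonance (QR), the mean kinetic energy of a kicked rotor grows quadratically in time. The usual explanation is a symmetry: the evolution commutes with a translation in momentum, so the quasienergy (QE) spectrum consists of bands [1]. In atom optics the rotor is realized by a particle on a line, whose conserved quasimomentum $\beta\hbar$ is an additional parameter. One then wants to know which values of $\beta$ are resonant.

Dana [2] studied this question for the double kicked rotor (DKR),

$$H=\frac{L^2}{2}+KV(\theta)\sum_t\delta(t'-t)+\tilde K\tilde V(\theta)\sum_t\delta(t'-\eta-t).\tag{1}$$

Put $v=KV/\hbar$, $\tilde v=\tilde K\tilde V/\hbar$, and $\hat n=\hat L/\hbar=-i\,d/d\theta$. The evolution operator at fixed $\beta$ is

$$U_\beta=F_{1-\eta}\,e^{-i\tilde v}\,F_\eta\, e^{-iv},\qquad F_s=e^{-is\hbar(\hat n+\beta)^2/2}.\tag{2}$$

He showed that the symmetry requires $\eta$, $\hbar_{\rm S}=\hbar/2\pi$, and $\beta$ to be rational, and gave these as the necessary conditions for QR. For rational $\eta,\hbar_{\rm S}$ and irrational $\beta$, he argued that the spectrum is a staggered ladder of localized levels, assuming that the bands of the rational approximants stay isolated (see also [3]). These arguments leave open whether quadratic growth can occur without the symmetry.

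The rigorous localization results of [4] concern irrational $\hbar_{\rm S}$. Closer to our setting, Cedzich and Werner [5] proved that two-state shift-coin walks with a nondiagonal coin have no absolutely continuous (a.c.) spectrum in any irrational electric field, and are localized in almost every field. For general quasiperiodic unitary cocycles, ballistic motion is measured by the "degree" of Frączek and Krikorian [6–9]. A nonzero degree is known to require fine tuning [7,8], as does permanent energy pumping in driven qubits [10]. These works do not bound the set of resonant frequencies of a fixed system, nor do they show that two kicks can achieve the tuning.

We address both questions. Throughout, $V$ and $\tilde V$ are real analytic, $0<\eta=a/c<1$, $\hbar_{\rm S}=l/q$, and $c/l=c'/l'$, all in lowest terms. The ordinary kicked rotor is the case $\tilde K=0$. We call $\beta$ *resonant* if $\langle \hat L^2\rangle_t/t^2$ has a positive limit for some initial state of finite energy.

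Section II is preparatory. It shows that for irrational $\beta$ the acceleration is quantized, and is nonzero exactly on the a.c. subspace. Section III proves our first main result, that the resonant set of any DKR is countable. Section IV proves the second, that every irrational $\beta$ is resonant for some DKR, even one with sinusoidal potentials. Section V gives conclusions, and three technical steps are left to the appendices.

## II. ASYMPTOTIC ACCELERATION

### A. Reduction to a Unitary Cocycle

Let $N=c'q$, so that $s\hbar N\in2\pi\mathbb Z$ for $s=\eta,1-\eta$. Write $\psi(\theta)=\sum_{b=0}^{N-1}e^{ib\theta}\Psi_b(x)$ with $x=N\theta$, and let $\hat m=-i\,d/dx$. Substituting $n=b+Nm$ in Eq. (2) gives

$$F_s=\Delta_s\,e^{-is\alpha\hat m},\qquad \alpha=N\hbar\,(\beta+N/2),\tag{3}$$

where $\Delta_s=\mathrm{diag}\,(e^{-is\hbar(b+\beta)^2/2})$. The angle $\alpha$ is the ladder spacing of [2], and $\alpha/2\pi$ is irrational exactly when $\beta$ is. The kicks act on $\Psi$ as $N\times N$ matrices $M(x)$ and $\tilde M(x)$. Hence

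$$(U_\beta\Psi)(x+\alpha)=A(x)\Psi(x),\qquad A(x)=\Delta_{1-\eta}\tilde M(x+\eta\alpha)\Delta_\eta M(x).\tag{4}$$

The matrix $A$ is unitary for real $(x,\beta)$ and holomorphic nearby. The winding number $\operatorname{wind}\det A$ vanishes, since the kicks can be switched off continuously.

Let $A_t(x)=A(x+(t-1)\alpha)\cdots A(x)$. Then $U_\beta^{-t}\hat mU_\beta^t=\hat m+S_t$, where $S_t=-iA_t^{-1}A_t'$ is Hermitian and

$$S_{t+s}(x)=S_t(x)+A_t(x)^{-1}S_s(x+t\alpha)A_t(x).\tag{5}$$

Thus $S_t/t$ is uniformly bounded. By the mean ergodic theorem it converges in $L^2$ to a Hermitian matrix function $D$, the degree, which satisfies

$$D(x+\alpha)A(x)=A(x)D(x).\tag{6}$$

For every normalized $\Psi$ of finite energy it follows that

$$\lim_{t\to\infty}\langle\hat L^2\rangle_t/t^2=(N\hbar)^2\|D\Psi\|^2 .\tag{7}$$

So $\beta$ is resonant if and only if $D\neq0$.

### B. Quantization and Spectral Type

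**Theorem 1.** *Let $\beta$ be irrational, and let $t_j$ be the continued-fraction denominators of $\alpha/2\pi$.*

*(i) $D$ is real analytic, and $S_t/t\to D$ uniformly. The eigenvalues of $D(x)$ are constant and sum to zero. An eigenvalue of multiplicity $r$ equals $w/r$ for an integer $w$.*

*(ii) $U_\beta$ is purely a.c. on the range of $D$ and purely singular on its kernel.*

*(iii) For each $j$ there are at most $N$ ladders of spacing $2\pi/t_j$ with the following property. For every $\Psi\in\ker D$ and $\epsilon>0$, the spectral weight of $\Psi$ farther than $\epsilon/t_j$ from these ladders tends to zero as $j\to\infty$.*

Related results are known for scalar cocycles [11] and compact groups [6–9]. We give a proof because we need all $N$ and all irrational frequencies.

*Proof.* We use a standard property of rotations. An arc of length $\ell_j=\operatorname{dist}(t_{j-1}\alpha,2\pi\mathbb Z)<2\pi/t_j$ is visited by every orbit at intervals of $t_j$ or $t_j+t_{j-1}$ steps. For both of these times $t$, the angle $t\alpha$ is within $\ell_j$ of $2\pi\mathbb Z$.

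(i) The eigenvalues are constant by Eq. (6) and ergodicity. Analyticity is proved in Appendix A. By Eqs. (5) and (6), the continuous functions $f_t=\|S_t-tD\|$ obey $f_{t+s}(x)\le f_t(x)+f_s(x+t\alpha)$, and their means are $o(t)$. Cutting $t$ into blocks of a large fixed length and using uniform equidistribution gives $\max f_t=o(t)$.

There is an analytic, periodic, unitary frame $B(x)$ in which $D$ is constant and diagonal. To obtain it, transport the eigenspaces in parallel and remove the holonomy by a factor $e^{-ix\Theta}$ with $\Theta$ constant. In this frame $A$ becomes $B(x+\alpha)^{-1}A(x)B(x)$, which is block diagonal, and $S_t$ becomes $B^{-1}S_tB+O(1)$. On a block of size $r$ with eigenvalue $d$, the mean of $\operatorname{tr}S_t/t$ is the winding number $w$ of the block's determinant. Hence $rd=w$, and these integers sum to zero.

(iii) Restrict $A$ to the block $d=0$, where $\max\|A_t'\|=o(t)$. Every $x$ equals $x_0+s\alpha$ with $0\le x_0<\ell_j$ and $0\le s<2t_j$. The identity $A_{t_j}(x)A_s(x_0)=A_s(x_0+t_j\alpha)A_{t_j}(x_0)$ gives, uniformly in $x$,

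$$A_{t_j}(x)=A_s(x_0)A_{t_j}(0)A_s(x_0)^{-1}+o(1).$$

Let $p_j$ be the characteristic polynomial of $A_{t_j}(0)$. By the Cayley–Hamilton theorem, $p_j(A_{t_j}(x))\to0$ uniformly. The translation by $t_j\alpha$ tends strongly to $1$, and its commutator with $A_{t_j}$ tends to zero in norm. Therefore $p_j(U_\beta^{t_j})\Psi\to0$. This proves (iii), the ladders being the zeros of $p_j(e^{-it_j\omega})$.

(ii) The $\epsilon/t_j$-neighborhood of the ladders has length at most $2N\epsilon$. Since $\epsilon$ is arbitrary, the spectral measures on $\ker D$ are singular.

On a block with $d\ne0$, $S_\tau$ is definite for large $\tau$. We have

$$A_\tau(x+iy)=A_\tau(x)\,[\,1-yS_\tau(x)+O(y^2)\,],\tag{8}$$

so $\max_x\|A_\tau(x+iy)\|<1$ for small $y$ of the sign of $d$. Let $\Psi$ be a trigonometric polynomial in this block. A contour shift shows that $\langle\Psi,U_\beta^t\Psi\rangle=\int\Psi^\dagger(x+t\alpha)A_t(x)\Psi(x)\,dx$ decays exponentially. Such $\Psi$ are dense, so the block is a.c. ∎

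For irrational $\beta$, the momentum gained per period is therefore $N\hbar w/r=2\pi cl'w/r$. This has the same form as for a classical accelerator mode. For $N=1$, part (i) forces $D=0$, so only rational $\beta$ can be resonant in that case.

## III. COUNTABILITY OF THE RESONANT QUASIMOMENTA

**Theorem 2.** *For any $K$, $\tilde K$, $V$, and $\tilde V$, the set $E$ of irrational resonant $\beta$ is countable and has countable closure. In particular, for all but countably many $\beta$, the QE spectrum is purely singular and $\langle\hat L^2\rangle_t=o(t^2)$.*

The proof has three steps. An accelerating channel survives a change of $\beta$ when a finite-dimensional obstruction $\xi(\beta)$ vanishes. If $E$ were uncountable, zeros of $\xi$ would accumulate, and a quasianalyticity property would force $\xi=0$ on an open set of complex $\beta$. This would produce periodic states that the DKR cannot have.

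Finite-dimensional obstructions at fixed frequency go back to Krikorian [7]. The quasianalyticity is of Carleson's type, used by Pavlov to count spectral singularities [12]. The passage to complex frequency is suggested by the relation between $q$-difference equations and bundles on elliptic curves [13].

Let $\Pi_+$ and $\Pi_-$ project on the modes $m\ge0$ and $m<0$, or equivalently $n\ge0$ and $n<0$. We use the Gohberg–Krein theorem [14]: for a smooth invertible matrix function $\Gamma$, the Toeplitz operator $\Pi_+\Gamma\Pi_+$ on the range of $\Pi_+$ is Fredholm of index $-\operatorname{wind}\det\Gamma$.

### A. Complex Quasimomentum

Label the $2\tau$ kicks in $\tau$ periods by $j$ modulo $2\tau$. Let $v_j$ be the $j$th potential and $s_j>0$ the flight time that follows it.

**Lemma 1.** *For all $\beta$ outside a discrete subset of $\operatorname{Im}\beta>0$, the cyclic system $\psi_{j+1}=F_{s_j}e^{-iv_j}\psi_j$, read componentwise in the momentum basis, has no nonzero solution with all $\psi_j\in L^2$.*

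*Proof.* The system implies

$$(\Pi_+e^{-iv_j}+\Pi_-)\psi_j=F_{s_j}^{-1}\Pi_+\psi_{j+1}+F_{s_{j-1}}\Pi_-e^{-iv_{j-1}}\psi_{j-1}.\tag{9}$$

The operator on the left is triangular, with diagonal blocks $1$ and $\Pi_+e^{-iv_j}\Pi_+$. The latter has the inverse $e^{iv_j^+}\Pi_+e^{iv_j^-}$, where $v_j^\pm=\Pi_\pm v_j$. So the left side is invertible.

On the $n$th mode, $|F_s|=\exp[s\hbar(n+\operatorname{Re}\beta)\operatorname{Im}\beta]$. The operators on the right are therefore compact and holomorphic in $\beta$. They tend to zero in norm for $\beta=1/2+i\sigma$, $\sigma\to\infty$. The analytic Fredholm theorem gives the claim. ∎

### B. The Equation of an Accelerating Channel

Fix a real $\beta_0$, an integer $\tau\geq1$, and an analytic unitary frame $B$. Put $\vartheta=\tau\alpha(\beta)$ and $W(x)=B(x+\vartheta)^{-1}A_\tau(x)B(x)$. Suppose that at $\beta_0$ the matrix $W$ is block diagonal, and that for some $\kappa>0$

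$$-iW_{11}^{-1}W_{11}'\le-2\kappa,\qquad -iW_{22}^{-1}W_{22}'\ge-\kappa .\tag{10}$$

For nearby $\beta$, the graph $\{(u,X(x)u)\}$ of a small matrix function $X$ is invariant if and only if

$$X(x+\vartheta)=(W_{21}+W_{22}X)(W_{11}+W_{12}X)^{-1}(x).\tag{11}$$

At $\beta_0$ the right side is the linear map $R(x)X=W_{22}XW_{11}^{-1}$. Take $h>0$ so small that all coefficients are holomorphic near $|\operatorname{Im}x|\le3h$. By Eq. (10) and the expansion (8), we may also assume that, for the Hilbert–Schmidt norm on $X$,

$$\max_x\|R(x+iy)\|<1,\quad\max_x\|R(x-iy)^{-1}\|<1\qquad(0<y\le3h).\tag{12}$$

For $y=h,2h$, let $\mathcal X_y$ be the space with norm $\|Y\|_y^2=\sum_m(1+m^2)e^{2y|m|}\|Y_m\|^2$. Multiplication is continuous in this norm. Let $Q=Q(\beta)$ multiply the $m$th mode by $e^{i\vartheta|m|}$, and substitute

$$X=(\Pi_++Q\Pi_-)Y,\qquad X(\cdot+\vartheta)=(Q\Pi_++\Pi_-)Y.\tag{13}$$

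Both expressions are bounded in $Y$ whenever $\operatorname{Im}\beta\ge0$. The linear part of Eq. (11) becomes

$$\mathcal L_Q=Q\Pi_++\Pi_--R\,(\Pi_++Q\Pi_-).\tag{14}$$

Let $Q^0=Q(\beta_0)$. Let $\mathcal Q_\epsilon$ be the set of Fourier multipliers with $|Q_m|\le1+\epsilon$ for all $m$ and $|Q_m-Q_m^0|\le\epsilon$ for $|m|\le1/\epsilon$. Appendix B proves the following.

**Lemma 2.** *On $\mathcal X_y$, the operator $\mathcal L_{Q^0}$ is injective and Fredholm of index $-w_R$, where $w_R=\operatorname{wind}\det R$. Let $\mathcal E$ be a real-linear map into $\mathcal X_y$ from a space of real dimension $2w_R$. If the map $(Y,\xi)\mapsto\mathcal L_QY+\mathcal E\xi$ is injective for $Q=Q^0$, then for small $\epsilon$ it is invertible for all $Q\in\mathcal Q_\epsilon$, with uniformly bounded inverse.*

### C. Quasianalyticity of the Obstruction

Suppose that $E$ is uncountable. For $\beta\in E$, let $P_\beta(x)$ project on the negative eigenspaces of $D(x)$. By Theorem 1, $P_\beta$ is analytic and differs from $0$ and $1$.

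Uncountably many $P_\beta$ are holomorphic near one closed strip, and the space of such functions is separable in the maximum norm. Hence there are distinct $\beta_j\to\beta_0$, all in $E$, with $P_{\beta_j}\to P_{\beta_0}$ uniformly on that strip.

Take the frame $B$ of Theorem 1 at $\beta_0$, with the range of $P_{\beta_0}$ as first block. Then Eq. (10) holds for large $\tau$. For small $h$ and large $j$, the range of $P_{\beta_j}$ is the graph of a solution $X_j$ of Eq. (11), and $X_j\to0$ in $\mathcal X_{2h}$.

Choose a complex space $\mathcal Z$ of trigonometric polynomials complementary to the range of $\mathcal L_{Q^0}$ in $\mathcal X_h$. With $\mathcal E$ the inclusion of $\mathcal Z$, Lemma 2 applies in both $\mathcal X_h$ and $\mathcal X_{2h}$.

Write the right side of Eq. (11) as $RX+\mathcal N_\beta(X)$. The map $\mathcal N_\beta$ is holomorphic in $(\beta,X)$. It and its $X$-derivative are $O(|\beta-\beta_0|)$ on bounded sets. Let $|\beta-\beta_0|<\rho$ with $\rho$ small, and let $Q\in\mathcal Q_\epsilon$. By the contraction principle, the equation

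$$\mathcal L_QY+\xi=\mathcal N_\beta\big((\Pi_++Q\Pi_-)Y\big),\qquad\xi\in\mathcal Z,\tag{15}$$

has a unique solution in the unit ball. By uniqueness it is the same in both spaces.

Suppose that $Q,Q'\in\mathcal Q_\epsilon$ agree for $|m|\le J$. Since $\|Y\|_{2h}\le1$, we have $\|(Q-Q')Y\|_h\le Ce^{-hJ}$. The contraction in $\mathcal X_h$ then gives

$$\|\xi(Q,\beta)-\xi(Q',\beta)\|\le Ce^{-hJ}.\tag{16}$$

On the half-disk $|\beta-\beta_0|<\rho$, $\operatorname{Im}\beta\ge0$, define $\xi(\beta)=\xi(Q(\beta),\beta)$. Uniqueness gives $\xi(\beta_j)=0$ for large $j$.

For $J\ge1/\epsilon$, define $\xi_J(\beta)$ in the same way, with $Q_m(\beta)$ replaced by zero for $|m|>J$. For a small fixed $\delta$, this truncated multiplier stays in $\mathcal Q_\epsilon$ on the larger region $|\beta-\beta_0|<\rho$, $\operatorname{Im}\beta>-\delta/J$. There $\xi_J$ is holomorphic, being a uniform limit of holomorphic iterates.

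By Eq. (16), $\xi_J\to\xi$ uniformly on the half-disk. So $\xi$ is bounded, holomorphic inside, and continuous up to the diameter. Now apply Cauchy's estimate to $\xi_{J+1}-\xi_J$ on disks of radius $\delta/(J+1)$ and sum over $J$. This shows that $\xi$ is smooth for real $\beta$ near $\beta_0$, with

$$\|\xi^{(p)}\|\le C\,p!\sum_J(CJ)^pe^{-hJ}\le C_1^{\,p+1}(p!)^2 .\tag{17}$$

Real zeros of $\xi$ accumulate at $\beta_0$, so all derivatives vanish there. Taylor's formula gives $\|\xi(\beta)\|\le C_1^{\,p+1}p!\,|\beta-\beta_0|^p$ for every $p$. Choosing $p\approx1/(C_1|\beta-\beta_0|)$, we obtain for real $\beta$

$$\|\xi(\beta)\|\le C_2\exp(-C_3/|\beta-\beta_0|),\qquad C_3>0 .$$

The logarithm of this bound is not integrable at $\beta_0$. A nonzero bounded holomorphic function has a locally integrable logarithm on the diameter. Hence $\xi\equiv0$ on the half-disk.

### D. Completion of the Proof

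Equation (11) is now solved for an open set of $\beta$ with $0<\operatorname{Im}\vartheta<h$. The evolution on the invariant graph is given by $\Gamma=W_{11}+W_{12}X$. This matrix is uniformly close to $W_{11}|_{\beta_0}$, so $\operatorname{wind}\det\Gamma<0$ by Eq. (10).

Put $\Gamma_1(x)=\Gamma(x-\vartheta)$. The equations $e^{i\vartheta m}\varphi_m=(\Gamma_1\varphi)_m$ are equivalent to

$$\big[\Pi_+\Gamma_1+\Pi_--Q\,(\Pi_++\Pi_-\Gamma_1)\big]\varphi=0 .$$

Here $Q$ is compact, so this operator has index $-\operatorname{wind}\det\Gamma>0$. It therefore has a nonzero null vector $\varphi\in L^2$, and the sequence $e^{i\vartheta m}\varphi_m$ is square summable too.

Thus $\Phi(x)=\varphi(x+\vartheta)$ lies in the Hardy space $H^2$ of the strip $-\operatorname{Im}\vartheta<\operatorname{Im}x<0$. So does $\Psi=B\,(\Phi,X\Phi)^{\rm T}$, and $\Psi(x)=A_\tau(x-\vartheta)\Psi(x-\vartheta)$ for almost every real $x$.

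By Eq. (3), the state evolved from $\Psi$ to a kick time $t'\in[0,\tau]$ is a bounded holomorphic matrix times $\Psi(x-t'\alpha)$. It lies in $L^2$, and it equals $\Psi$ at $t'=\tau$. This contradicts Lemma 1, so $E$ is countable.

Finally, consider $\inf_t\max_x\|S_t(x)\|/t$, an upper semicontinuous function of $\beta$. By subadditivity and Theorem 1, it equals $\|D\|$ for irrational $\beta$ and is at least $1/N$ on $E$. The closure of $E$ is therefore contained in $E\cup\mathbb Q$. ∎

## IV. RESONANCES AT IRRATIONAL QUASIMOMENTUM

In this section $\eta\hbar/\pi$ and $(1-\eta)\hbar/\pi$ are odd integers, so $N=2$. Examples are $(\hbar,\eta)=(2\pi,1/2)$ and $(4\pi,1/4)$. Let $(T_\delta\psi)(\theta)=\psi(\theta-\delta)$ and

$$G=e^{-i\pi\hat n^2/2}=e^{-i\pi/4}(1+iT_\pi)/\sqrt2,\qquad G^2=T_\pi .\tag{18}$$

Up to constant phases, the two flights are $GT_{\delta_1}$ and $GT_{\delta_2}$. Here $\delta_{1,2}=s\hbar\beta+(s\hbar-\pi)/2$ for $s=\eta,1-\eta$.

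We call $\beta$ *fully resonant* if the QE spectrum is purely a.c. and $\langle\hat L^2\rangle_t/t^2$ has the same positive limit for all normalized states of finite energy. By Theorem 1 and Eq. (7), an irrational $\beta$ is fully resonant, with limit $4\hbar^2$, as soon as $D$ has an eigenvalue $\pm1$.

### A. Exact Accelerator Modes

**Theorem 3.** *For every irrational $\beta$ there are real-analytic potentials and a state $\psi$, given below in closed form, such that $U_\beta\psi=\lambda e^{\pm2i\theta}\psi$ with $|\lambda|=1$. For this rotor $\beta$ is fully resonant.*

*Proof.* Put $\gamma=-(\delta_1+\delta_2+\pi)/2$, an irrational multiple of $\pi$. We first construct an analytic periodic function $\phi$ with three properties:

- Neither $\phi$ nor $G\phi$ vanishes.
- $|\phi|$ is even about $0$, and $|G\phi|$ is even about $\gamma$.
- The winding numbers $w$ of $\phi$ and $\tilde w$ of $G\phi$ differ by $\pm1$.

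Define $\theta_1$ by $\tan\theta_1=\frac12\cot\gamma$. Let $r_1=\cos\theta/\cos\theta_1$, $r_2=\sin\theta/\sin\theta_1$, and

$$f_1=\frac1{\sqrt2}\sin\frac{\pi r_1}2,\qquad f_2=\frac1{\sqrt2}\sin\frac{\pi(2r_1+r_2)}2 .\tag{19}$$

Both functions change sign under $\theta\to\theta+\pi$. The first is even about $0$. The second is even about $\gamma$, since $2r_1+r_2\propto\cos(\theta-\gamma)$.

The nonnegative function $1-f_1^2-f_2^2$ vanishes only when $r_1$ and $r_2$ are odd integers. Since $r_1^2\cos^2\theta_1+r_2^2\sin^2\theta_1=1$, this happens at exactly four angles, where $r_1,r_2=\pm1$. These zeros are double because $r_1'\ne0$ there. Hence $1-f_1^2-f_2^2=f_3^2$, where $f_3$ is analytic and $\pi$-periodic, with simple zeros at those angles.

Write $f_3+if_2=(1-f_1^2)^{1/2}e^{i\chi}$ with $\chi$ analytic. Then $\chi(\theta+\pi)=2\pi j-\chi(\theta)$ for an integer $j$. Set

$$\phi=(1+f_1)^{1/2}\,e^{i(\chi/2-j\theta)} .\tag{20}$$

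This gives $\phi(\theta)\overline{\phi(\theta+\pi)}=f_3+if_2$. From Eq. (18),

$$|\phi|^2=1+f_1,\qquad|G\phi|^2=1+f_2,\qquad\bar\phi\,G\phi=\frac{e^{-i\pi/4}}{\sqrt2}\,(1+f_1+f_2+if_3).$$

The curve $1+f_1+f_2+if_3$ crosses the real axis four times, transversally, at $1$, $1$, $1+\sqrt2$, and $1-\sqrt2$. Only the last value is negative, so $\tilde w-w=\pm1$. All three properties hold.

Now let $\psi(\theta)=e^{2iw\theta}\phi(-\theta)$, and define the kicks by

$$e^{-iv(\theta)}=\frac{\phi(\theta)}{\psi(\theta)},\qquad e^{-i\tilde v(\theta)}=\frac{e^{2i\tilde w\theta}\,(G\phi)(2\gamma+\delta_1-\theta)}{(G\phi)(\theta-\delta_1)} .\tag{21}$$

Both ratios are unimodular with winding number zero. Hence $v$ and $\tilde v$ are real, analytic, and periodic.

The first kick and flight take $\psi$ to $(G\phi)(\theta-\delta_1)$. The second kick turns this into the numerator of the second ratio in Eq. (21). The operator $G$ commutes with translations, reflections, and $e^{2i\theta}$. Up to a phase, the second flight therefore gives

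$$e^{2i\tilde w\theta}\phi(2\gamma+\delta_1+\delta_2+\pi-\theta)=e^{2i\tilde w\theta}\phi(-\theta)=e^{\pm2i\theta}\psi(\theta).$$

By Eq. (4), $U_\beta e^{2i\theta}=e^{-i\alpha}e^{2i\theta}U_\beta$. So $U_\beta^t\psi$ equals $e^{\pm2it\theta}\psi$ up to a phase, and $D\psi=\pm\psi$. ∎

The momentum distribution of this state moves rigidly by $2\hbar$ per period and never decays.

### B. Sinusoidal Potentials

**Theorem 4.** *Let $\hbar=2\pi$ and $\eta=1/2$.*

*(a) Let $V=\sin\theta$ and $\tilde V=\cos\theta$. Every irrational $\beta$ in a neighborhood of $3/4$ is fully resonant for suitable strengths*

$$K/\hbar=\frac{\pi\sqrt{10}}8+O(|\beta-\tfrac34|),\qquad\tilde K/\hbar=\frac{\pi\sqrt5}2+O(|\beta-\tfrac34|).\tag{22}$$

*(b) Every irrational $\beta$ is fully resonant for $V=\sin p\theta$ and $\tilde V=\cos p\theta$, with a suitable odd $p$ and suitable strengths.*

*Proof.* (a) Since $U_{\beta+1}=e^{-i\theta}U_\beta e^{i\theta}$, we may work near $\beta_0=-1/4$. Take $v=k\sin\theta+\mu\cos\theta$ and $\tilde v=\tilde k\cos\theta$, with $k,\tilde k$ real. The auxiliary parameter $\mu$ is complex and will turn out to vanish. With $\gamma=\pi\beta+\pi/2$, the operator $e^{-iv/2}U_\beta e^{iv/2}$ equals, up to a phase,

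$$\tilde U_\mu=e^{-iv/2}\,T_\gamma\,G^{-1}e^{-i\tilde k\sin\theta}G\,T_\gamma\,e^{-iv/2}.\tag{23}$$

This is again a cocycle over $x\mapsto x+\alpha$. The reflection $\mathcal R:\theta\mapsto-\theta$ satisfies

$$\mathcal R\,\tilde U_\mu\mathcal R=\tilde U_{-\mu}^{-1}.\tag{24}$$

At $\beta_0$ we have $\alpha\equiv\pi$, so $\tilde U_\mu^2$ is multiplication by a $2\times2$ matrix function. Let $k_0,\tilde k_0$ be the leading terms in Eq. (22). Appendix C establishes two facts at $(\beta,k,\tilde k,\mu)=(\beta_0,k_0,\tilde k_0,0)$.

1. $\tilde U^2$ has two analytic fields of eigenlines, $e_-$ and $e_+$. Their eigenphases have strictly negative and strictly positive derivative, and wind $-2$ and $+2$ times in $x$.
2. At one point $\tilde U^2$ is scalar. There the matrix element of its first variation from $e_-$ to $e_+$ is $\zeta_1(\delta k-\mu/2)+\zeta_2\,\delta\tilde k$, where $\zeta_1,\zeta_2$ are linearly independent over $\mathbb R$.

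The sign of the derivative characterizes $e_\pm$. So both fields are preserved by $\tilde U$ and, by Eq. (24), by $\mathcal R$.

Use $e_\pm$ as the frame in Sec. III B, with $\tau=1$. Rephasing a frame vector by $e^{i\chi}$ changes $\arg W_{jj}$ by $\chi(x)-\chi(x+\pi)$. We can thus make $(\arg W_{jj})'$ periodic with period $\pi$. It then equals half the derivative of the eigenphase of $\tilde U^2$. Hence Eq. (10) holds, $\operatorname{wind}W_{11}=-1$, and $w_R=2$.

We solve Eq. (11) for $Y$ and $\xi=(\delta k,\delta\tilde k,\mu)$, which has four real components. To apply Lemma 2, we check that the linearization at $\beta_0$ is injective. A null vector describes a deformation of $e_-$ that is invariant to first order under $\tilde U$, and hence under $\tilde U^2$. At the point where $\tilde U^2$ is scalar, this requires

$$\zeta_1(\delta k-\mu/2)+\zeta_2\,\delta\tilde k=0 .$$

The reflected deformation gives the same relation with $-\mu$. Thus $\xi=0$, and then $Y=0$ because $\mathcal L_{Q^0}$ is injective.

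The remaining terms of Eq. (11) vanish at $(X,\xi,\beta)=(0,0,\beta_0)$, together with their derivatives in $(X,\xi)$. For real $\beta$ near $\beta_0$, Lemma 2 and the contraction principle give a solution of size $O(|\beta-\beta_0|)$, unique in a fixed small ball. By Eq. (24), its reflection is a solution of comparable size with $\mu$ replaced by $-\mu$. Therefore $\mu=0$.

The physical rotor thus has an analytic invariant line field whose multiplier winds $-1$ times. The orthogonal line field is invariant too. In this frame $S_t$ is a diagonal Birkhoff sum, so $D=\mathrm{diag}(-1,1)$ for irrational $\beta$.

(b) Choose an odd $p$ such that $p\beta$ modulo $1$ lies in the neighborhood found in (a). Each class of momenta $n=pn'+j$, $0\le j<p$, is invariant. Since $p^2\equiv1\pmod 4$, the flight on this class is $e^{-i\pi(n'+\beta')^2/2}$ up to a phase, with $\beta'=p(j+\beta)$. Part (a) applies to every class with the same strengths, and $\langle\hat L^2\rangle_t/t^2\to4p^2\hbar^2$. ∎

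## V. SUMMARY AND CONCLUSIONS

The rationality conditions of [2] characterize translational symmetry in momentum, but they do not characterize quadratic energy growth. Every irrational $\beta$ is resonant for some sinusoidal DKR. That rotor has no localized QE states, so the ladder of levels is absent.

For a fixed DKR with rational $\eta$ and $\hbar_{\rm S}$, these exceptions form a set with countable closure, whatever the kick strengths. In particular, the strengths in Eq. (22) must vary with $\beta$. At every other irrational $\beta$, the spectrum is singular and the staggered ladder survives in the asymptotic form of Theorem 1(iii).

We have not distinguished point from singular continuous spectrum, nor treated irrational $\eta$ or $\hbar_{\rm S}$. We also do not know whether $E$ can be infinite modulo $1$, or nonempty when $V=\tilde V=\cos\theta$.

## APPENDIX A

Here we prove that $D$ is analytic for irrational $\beta$. Let $d_1\le\dots\le d_N$ be its eigenvalues. Suppose that $d_r<d_{r+1}$, and let $P(x)$ be the spectral projection for the first $r$ of them. It suffices to show that each such $P$ is analytic.

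Let $\Lambda_1(y)\ge\dots\ge\Lambda_N(y)$ be the Lyapunov exponents of $A(\cdot+iy)$. We use three results of Avila, Jitomirskaya, and Sadel for invertible analytic cocycles over an irrational rotation ([15], Theorems 1.2 and 1.3, and Sec. 3).

- Each sum $\Lambda_1+\dots+\Lambda_r$ is convex in $y$ and affine on some interval $(0,h)$.
- If this sum is affine near $y$ and $\Lambda_r(y)>\Lambda_{r+1}(y)$, the cocycle at height $y$ has a dominated splitting with an $r$-dimensional fast space.
- This splitting is holomorphic in $x$.

All exponents vanish at $y=0$, so they are linear on $[0,h)$. A gap at one height in $(0,h)$ therefore yields a holomorphic invariant projection $\mathcal P$ onto the fast space throughout $0<\operatorname{Im}x<h$. We obtain the gap and a bound on $\mathcal P$ by a rescaling argument in the manner of [7,16].

Let $t$ denote either $t_j$ or $t_j+t_{j-1}$. Translations are continuous in $L^2$, and $S_t/t\to D$ in $L^2$. Averaging over a base point and passing to a subsequence, we find points $x_j$ such that

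$$D(x_j+\zeta/t_j)\to D_*,\qquad S_t(x_j+\zeta/t_j)/t\to D_*$$

in $L^2(-8\le\zeta\le8)$, for both choices of $t$. Here $D_*$ is a constant Hermitian matrix with the same eigenvalues as $D$. We may also assume $t/t_j\to\varrho\in[1,2]$.

Since $\|A(x+iy)^{\pm1}\|\le e^{C|y|}$, Montel's theorem gives a further subsequence along which $A_t(x_j+\zeta/t_j)\to\mathcal A(\zeta)$, locally uniformly in $\mathbb C$. Then $-i\mathcal A^{-1}\mathcal A'=\varrho D_*$, so $\mathcal A(\zeta)=\mathcal A(0)e^{i\varrho\zeta D_*}$. The shift $t\alpha$ moves $\zeta$ by at most $2\pi$. Passing to the limit in the iterated Eq. (6) thus shows that the unitary matrix $\mathcal A(0)$ commutes with $D_*$.

Fix $s>0$, and consider the first-return matrices over the arc $[x_j,x_j+\ell_j)+is/t_j$. They approach uniformly the matrices $\mathcal A(\operatorname{Re}\zeta)e^{-s\varrho D_*}$. These preserve the range and kernel of the corresponding spectral projection $P_*$ of $D_*$. They stretch the range more than the kernel by a factor of at least $e^{s(d_{r+1}-d_r)}$.

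For large $j$, the return matrices therefore map any fixed narrow cone around the range strictly into itself. Their inverses do the same for a cone around the kernel. The cone criterion gives a dominated splitting at height $s/t_j$, and hence the gap. It also gives $\mathcal P\to P_*$ uniformly on these arcs.

Every point at this height is reached from the arc in fewer than $2t_j$ steps. Thus

$$\limsup_{j\to\infty}\ \max_x\|\mathcal P(x+is/t_j)\|\le e^{4Cs}.$$

The function $\log\max_x\|\mathcal P(x+iy)\|$ is convex in $y$, so it has a limit as $y\to0^+$. Since $s$ is arbitrary, this limit is at most zero.

Consequently $\mathcal P$ is bounded near the real axis, and its boundary values are projections of norm at most $1$. Such projections are Hermitian. The reflection $\mathcal P(\bar x)^\dagger$ then continues $\mathcal P$ holomorphically across the real axis.

Finally, $\|\mathcal P(x)-P(x)\|$ is invariant under the rotation, and so is constant almost everywhere. Its mean over $|x-x_j|\le1/t_j$ tends to zero. Hence $P=\mathcal P$. ∎

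## APPENDIX B

Here we prove Lemma 2. If $\mathcal L_{Q^0}Y=0$, then $X(x+\vartheta)=R(x)X(x)$ with $\vartheta$ real. Taking maxima on the line $\operatorname{Im}x=y$ and using Eq. (12) gives $X=0$. So $\mathcal L_{Q^0}$ is injective.

Let $\mathcal J=\Pi_--\Pi_+R^{-1}$. Direct multiplication gives

$$\mathcal J\mathcal L_Q=1-\mathcal K-\mathcal TQ,\tag{B1}$$

$$\mathcal K=\Pi_-R\Pi_++\Pi_+R^{-1}\Pi_-,\qquad\mathcal T=\Pi_-R\Pi_-+\Pi_+R^{-1}\Pi_+ .$$

The commutators $[\Pi_+,R^{\pm1}]$ are compact on $\mathcal X_y$, because $R^{\pm1}$ are holomorphic on a wider strip. Hence $\mathcal K$ is compact. Also $\mathcal J$ inverts $\Pi_--R\Pi_+$ modulo compact operators, so $\mathcal J$ is Fredholm of index $w_R$.

Replace $1+m^2$ in the norm by $1+\nu^2m^2$, which gives an equivalent norm. On the range of $\Pi_\mp$, its square is $\|Y\|^2_{L^2}+\nu^2\|Y'\|^2_{L^2}$ on the line $\operatorname{Im}x=\pm y$. By the product rule, $\|\mathcal T\|$ exceeds the larger maximum in Eq. (12) by at most $O(\nu)$. For small $\nu$ and $\epsilon$ we thus have $(1+\epsilon)\|\mathcal T\|<1$.

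By Eq. (B1), $\mathcal L_Q$ is then Fredholm of index $-w_R$ for all $Q\in\mathcal Q_\epsilon$. The augmented map has real index zero, and only a uniform lower bound remains to be shown.

If there were none, we could find $Q^{(j)}\in\mathcal Q_{1/j}$ and unit vectors $(Y_j,\xi_j)$ whose images tend to zero. Any weak limit is a null vector for $Q^0$ and hence vanishes. Therefore $\xi_j\to0$ and $\mathcal KY_j\to0$. Equation (B1) gives $(1-\mathcal TQ^{(j)})Y_j\to0$, so $Y_j\to0$. This is a contradiction. ∎

## APPENDIX C

Here we verify the two facts used in Sec. IV B, where $\gamma=\pi/4$. On the spinor $(\psi(\theta),\psi(\theta+\pi))$, the translation $T_\pi$ acts as the Pauli matrix $\sigma_x$. Introduce the quaternion units $\mathbf i=-i\sigma_z$, $\mathbf j=i\sigma_y$, $\mathbf k=-i\sigma_x$. Then $e^{-iv}$ acts as $e^{v\mathbf i}$, and $G^{-1}e^{-i\tilde k\sin\theta}G$ acts as $e^{\tilde k\sin\theta\,\mathbf j}$.

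After conjugation by a half kick and a shift of $\theta$, the operator $\tilde U^2$ becomes $-i\mathcal M(\theta)$, with

$$\mathcal M=-\mathbf kZ,\qquad Z=e^{a_2\mathbf i}e^{b_2\mathbf j}e^{a_1\mathbf i}e^{b_1\mathbf j}.$$

Here $b_1=\tilde k\sin\theta$, $b_2=\tilde k\cos\theta$, $a_1=v(\theta+\pi/4)$, and $a_2=v(\theta+3\pi/4)$. In particular, $a_1+a_2=\sqrt2\,(k\cos\theta-\mu\sin\theta)$.

*The crossing.* Take $(k,\tilde k,\mu)=(k_0,\tilde k_0,0)$ and $\theta_0=\arctan\frac12$. At $\theta_0$ we have $(a_1,a_2,b_1,b_2)=(3\pi/8,\pi/8,\pi/2,\pi)$. Hence $Z=-\mathbf k$, $\mathcal M=-1$, and

$$\delta Z\,Z^{-1}=\mathbf i\,\delta(a_1+a_2)+e^{\pi\mathbf i/4}\mathbf j\,\delta b_2-\mathbf j\,\delta b_1 .$$

These three directions are independent, and $(\theta,k,\tilde k)\mapsto(a_1+a_2,b_1,b_2)$ is a local diffeomorphism. So $\partial_\theta\mathcal M$, $\partial_k\mathcal M$, and $\partial_{\tilde k}\mathcal M$ form a basis of $su(2)$. Moreover, $\partial_\mu\mathcal M=-\frac12\partial_k\mathcal M$.

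The eigenlines of $\mathcal M$ continue analytically through $\theta_0$, where they are those of $\partial_\theta\mathcal M$. The matrix element between them vanishes on $su(2)$ only for real multiples of $\partial_\theta\mathcal M$. This gives fact 2.

*Monotonicity.* For all $\theta$ we have $a_1+a_2=b_2/2$ and $a_1-a_2=b_1/2$. With $u_j=\cos(b_j/2)$, the half trace of $\mathcal M$ is

$$z=\cos b_2\sin b_1\sin\frac{b_2}2-\sin b_2\cos b_1\sin\frac{b_1}2=-2\sin\frac{b_1}2\sin\frac{b_2}2\,(u_1-u_2)(1+2u_1u_2).$$

It is odd and has period $\pi/2$, with simple zeros at $0$ and $\pi/4$. On $(0,\pi/4)$ we have $u_1'<0<u_2'$.

For $0<\theta<\theta_0$, one has $u_1>1/\sqrt2$ and $-1/2<u_2<0$. Therefore

$$\frac{\partial\log|z|}{\partial u_1}=-\frac{u_1}{1-u_1^2}+\frac1{u_1-u_2}+\frac{2u_2}{1+2u_1u_2}<\frac{1-2u_1^2}{u_1(1-u_1^2)}<0,$$

$$\frac{\partial\log|z|}{\partial u_2}=-\frac{u_2}{1-u_2^2}-\frac1{u_1-u_2}+\frac{2u_1}{1+2u_1u_2}>2u_1-\frac1{u_1}>0 .$$

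For $\theta_0<\theta<\pi/4$, one has $0<u_2<u_1<1/\sqrt2$, and all four inequalities are reversed.

Thus $z'$ vanishes only at $\pm\theta_0$ modulo $\pi/2$, where $z=\mp1$. These extrema are nondegenerate because $\partial_\theta\mathcal M\ne0$ at $\theta_0$. It follows that $z=\cos\omega(\theta)$, where $\omega$ is analytic, has nonvanishing derivative, and changes by $2\pi$ over each period $\pi/2$. The eigenvalues $e^{\pm i\omega}$ therefore wind twice, in opposite senses, as $x=2\theta$ goes around the circle. This gives fact 1. ∎
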